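\documentclass[12pt]{amsart}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\shP}{\#\mathrm{P}}

\title[Preemptive scheduling of exponential jobs]{On the complexity of preemptive scheduling of exponential jobs on identical parallel machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the preemptive scheduling of jobs with independent exponential processing times on $m$ identical machines, where the cost is the expected weighted sum of completion times. For $m=1$ the $c\mu$ rule is optimal. We prove that for every fixed $m\geq2$ it is $\shP$-hard to compute the optimal cost, and also to find an optimal set of jobs to serve first. For two machines this holds even when all means and weights are exponentially close to one. We first solve an auxiliary elimination problem, which describes the cost of nearly identical jobs to first order and forces an optimal policy to set aside a random subset of the jobs. We then choose the weights so that a later decision compares a sum over this subset with a given threshold. As a consequence, average-cost optimal control of the multiclass $M/M/m$ queue is $\shP$-hard.
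\ \\ \ \\
\noindent\small{\textbf{Keywords:} stochastic scheduling; preemption; exponential processing times; multiclass queues; computational complexity.\\ \ \\
\noindent\textbf{Mathematics Subject Classification}: 90B36, 68Q17, 60K25, 90C40}
\end{abstract}
\maketitle

\section{Introduction}
In the preemptive scheduling problem with exponential jobs, $m$ identical machines serve a finite collection of jobs, and each job incurs a holding cost per unit of time until it is finished. The controller may interrupt and resume jobs at will, and seeks to minimise the expected total cost. For one machine the solution is the $c\mu$ rule: serve the job with the largest product of holding cost and service rate \cite{CS}.

For several machines, priority rules are known to be optimal under restrictions on the costs. Weiss and Pinedo \cite{WP} and Bruno et al.\ \cite{BDF} showed that, for equal costs, the jobs with the shortest means should be served first. K\"ampke \cite{K} extended this to the case in which shorter jobs have larger costs. For arbitrary costs the literature has concentrated on performance bounds for index rules; see Weiss \cite{W95}, Megow and Vredeveld \cite{MV} and, for the multiclass $M/M/m$ queue, Glazebrook and Ni\~no-Mora \cite{GN}. To our knowledge, it has remained open whether an optimal policy can be computed efficiently, even for $m=2$.

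The known hardness results concern other models. The problem with deterministic processing times is NP-hard \cite{BCS,McN}, but it is not a special case of the exponential one. The results of Papadimitriou and Tsitsiklis \cite{PT} apply to queueing networks and restless bandits. The closest work is that of Moseley et al.\ \cite{MPUZ}, who recently proved that computing the optimal cost is $\shP$-hard for non-preemptive jobs with two-point distributions, and of Hwang \cite{H}, who obtained this for Bernoulli jobs on two machines. In those models the randomness of a knapsack sum can be placed directly in the processing times. Moreover, a simple list policy is optimal on the hard instances of \cite{MPUZ}, so that the difficulty there lies in evaluating a policy and not in finding it.

In this paper we show that the preemptive exponential problem is $\shP$-hard for every fixed $m\geq2$, both for the optimal cost and for a single optimal decision. Hence, unless $\mathrm{P}=\mathrm{P}^{\shP}$, no optimal policy for two machines can be executed in polynomial time. The main obstacle is that the state of the system is only the set of unfinished jobs. Under a priority rule on two machines this set takes quadratically many values, so it cannot store many random bits. We must therefore construct instances on which every optimal policy preempts repeatedly, in a way that we can describe exactly.

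Our proof can be outlined in two steps.
\begin{enumerate}
\item When all means and weights are close to one, the cost is governed by an auxiliary problem in which one picks two jobs and a fair coin removes one of them. We solve this problem for two classes of jobs, and superpose copies of the solution. In the resulting instance an optimal policy runs through a sequence of pairs and sets aside the survivor of each pair. Only two decisions remain undetermined, one at the start and one halfway through.
\item We give the two jobs of each pair equal means and slightly different weights. The advantage of one option at the halfway decision is then exactly an affine function of the weights of the survivors, and we make it a knapsack sum. The first decision compares the expected gain from the halfway decision with a number of our choice.
\end{enumerate}
The use of a random knapsack sum goes back to Kleinberg et al.\ \cite{KRT}, and recovering a count from the difference of two expectations is a device of \cite{GKNS,MPUZ}. The identity in Lemma \ref{lem_exp} is a form of work conservation, as used in \cite{W95}.

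The sections are arranged as follows. Section \ref{sec_prel} recalls the counting problem from which we reduce. Section \ref{sec_model} formulates the scheduling problem and states the main results. Section \ref{sec_aux} solves the auxiliary problem, and Section \ref{sec_cost} relates it to the expected cost. In Sections \ref{sec_select} and \ref{sec_verif} we select the weights and identify the optimal policy, which proves the main theorem for two machines. Section \ref{sec_more} treats more machines. Two routine proofs are given in the appendices.

\section{Preliminaries on the counting knapsack problem}\label{sec_prel}
All numbers in an input are rationals written in binary, and hardness refers to polynomial-time Turing reductions.

Given positive integers $z_1,\dots,z_s$ and an integer $K\geq0$, it is $\shP$-hard to count the vectors $\xi\in\{0,1\}^s$ with $\sum_kz_k\xi_k\leq K$; see, e.g., \cite[Lemma 1]{MPUZ}. We may assume that $s\geq2$. Let $\xi$ be uniformly distributed, and put
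\begin{equation}\label{EK}
Z:=\sum_{k=1}^sz_k\xi_k,\qquad E_K:=\E\big[(K-Z)^+\big].
\end{equation}
Then $2^sE_K$ is an integer in $[0,2^sK]$, and the required count equals $2^s(E_{K+1}-E_K)$. It is therefore $\shP$-hard to compute $E_K$.

\section{The preemptive scheduling problem with exponential jobs}\label{sec_model}
\subsection{Policies and the value function}
Let $\N$ be a set of $n$ jobs. Job $j$ has a weight $w_j>0$ and an exponential processing time with rate $\lambda_j$ and mean $p_j=1/\lambda_j$. The processing times are independent. We write $w(S):=\sum_{j\in S}w_j$ and $\lambda(S):=\sum_{j\in S}\lambda_j$.

A policy chooses at each time, on the basis of the past, at most $m$ unfinished jobs to serve. Idling and randomisation are allowed. Its cost is
\[
\E\Big[\sum_{j\in\N}w_jC_j\Big]=\E\Big[\int_0^\infty w(S_t)\,{\rm d}t\Big],
\]
where $C_j$ is the completion time of $j$ and $S_t$ is the set of jobs unfinished at time $t$. Conditioning on the first completion leads to the recursion $V(\emptyset):=0$ and
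\begin{equation}\label{DP}
V(S):=\min_{A\subseteq S,\ 1\leq|A|\leq m}\frac{w(S)+\sum_{j\in A}\lambda_jV(S\setminus\{j\})}{\lambda(A)}.
\end{equation}
We call a minimiser an \emph{optimal action} at $S$, and define the \emph{index} of $j\in S$ by
\[
\gamma_j(S):=\lambda_j\big(V(S)-V(S\setminus\{j\})\big).
\]
The following facts are standard. Their proof is in Appendix \ref{app_dp}.

\begin{proposition}\label{prop_dp}
\begin{enumerate}
\item[(i)] $V(S)$ is the least cost of a policy started from $S$, and it is attained by always using an optimal action.
\item[(ii)] All indices are positive. The optimal actions at $S$ are the sets $A$ of $\min(m,|S|)$ jobs with largest indices, and they satisfy $\sum_{j\in A}\gamma_j(S)=w(S)$.
\item[(iii)] Suppose that all rates and weights are integers, and let $\D$ be the product of $\lambda(A)$ over all $A\subseteq\N$ with $1\leq|A|\leq m$. Then $\D V(S)$ is an integer and $V(S)\leq nw(S)$.
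\end{enumerate}
\end{proposition}

A \emph{rule} $\pi$ assigns to each state $S$ a subset of $\min(m,|S|)$ jobs to be served. We denote its cost from $S$ by $J_\pi(S)$. By Proposition \ref{prop_dp}, $V(S)=\min_\pi J_\pi(S)$, and the optimal actions at $S$ are exactly the first actions of the minimising rules. Rates and weights can always be scaled to integers without changing the optimal actions.

\subsection{Main results}
The proof of the following theorem is completed in Sections \ref{sec_verif} and \ref{sec_more}.

\begin{theorem}\label{thm_main}
For every fixed $m\geq2$, each of the following problems is $\shP$-hard:
\begin{enumerate}
\item[(a)] given the rates and weights, compute the optimal cost $V(\N)$;
\item[(b)] given the rates and weights, find an optimal action at $\N$.
\end{enumerate}
For $m=2$ this remains true when all means and weights are within $2^{-6n}$ of $1$.
\end{theorem}

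In the multiclass $M/M/m$ queue, jobs of class $j$ arrive in a Poisson stream and have service rate $\lambda_j$ and holding cost $w_j$. The servers are assigned by a preemptive, non-idling, stationary policy, and the objective is the long-run average cost. The next result is proved in Appendix \ref{app_queue}.

\begin{corollary}\label{cor_queue}
Fix $m\geq2$. Given the parameters of a stable multiclass $M/M/m$ queue with positive arrival rates, it is $\shP$-hard to find the action of an optimal policy in the state with one job of each class.
\end{corollary}

\begin{remark}\label{rem_scope}
For fixed $m$, both problems in Theorem \ref{thm_main} can be solved in polynomial space, by evaluating \eqref{DP} recursively and using Proposition \ref{prop_dp}(iii). We do not decide whether they are PSPACE-hard. Our instances use numbers with polynomially many bits, so the theorem concerns exact optimisation and does not exclude approximation schemes.
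\end{remark}

Until Section \ref{sec_more} we take $m=2$.

\section{Optimal rules for an auxiliary elimination problem}\label{sec_aux}
Suppose that, whenever a rule selects a pair of jobs, a fair coin decides which of the two is removed. We write $\E_0$ for expectation in this model. Starting from a set $S$ of $N$ jobs, we denote by $f_1,\dots,f_N$ the order of removal, so that $f_N$ is the job left at the end.

\subsection{Two classes of jobs}
Let $S$ consist of $x$ \emph{outer} and $y$ \emph{inner} jobs. For $B>0$ consider the cost
\begin{equation}\label{YB}
Y^B:=\#\{k<l: f_k\text{ is inner and }f_l\text{ is outer}\}+(B-1)\mathbf 1_{\{f_N\text{ is inner}\}}.
\end{equation}
The first term favours removing outer jobs early, while the second favours keeping some of them in reserve. Put $G(x,0):=0$ and, for $y\geq1$,
\[
R(k,y):=ky-1+B2^{-k},\qquad G(x,y):=\min_{0\leq k\leq x}R(k,y),\qquad e(x,y):=B2^{-x}-y.
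\]
We say that a pair \emph{conforms} in a state with counts $(x,y)$ if one of the following holds:
\begin{itemize}
\item $xy=0$ or $e(x,y)=0$;
\item $e(x,y)<0$ and both jobs are outer;
\item $e(x,y)>0$ and the pair contains exactly $\min(y,2)$ inner jobs.
\end{itemize}

\begin{lemma}\label{lem_two}
Every rule satisfies $\E_0[Y^B]\geq G(x,y)$. Equality holds if and only if the rule selects a conforming pair in every state that it reaches with positive probability.
\end{lemma}
\begin{proof}
Removing an inner job from a state with counts $(x,y)$ adds $x$ to the first term of \eqref{YB}. The second term equals $G$ at the final state, since $G(0,1)=B-1$ and $G(1,0)=0$. Assign to each outer and each inner job, respectively, the slack
\[
\sigma_O:=G(x-1,y)-G(x,y),\qquad \sigma_I:=x+G(x,y-1)-G(x,y).
\]
By telescoping, $\E_0[Y^B]-G(x,y)$ is the expected sum, over all steps, of the mean slack of the selected pair. It suffices to show that this mean is non-negative, and that it vanishes exactly for conforming pairs.

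If $xy=0$, every job present has slack zero. Suppose that $x,y\geq1$, and write $e=e(x,y)$. Note that
\[
R(k-1,y)-R(k,y)=e(k,y),
\]
which decreases in $k$ and in $y$.

(i) Let $e\geq0$. Then $G(x,y)=R(x,y)$ and $G(x-1,y)=R(x-1,y)$, so $\sigma_O=e$. If $y\geq2$, then also $G(x,y-1)=R(x,y-1)$, and hence $\sigma_I=0$. If $y=1$, then $\sigma_I=x-R(x,1)=-e$, and a pair contains at most one inner job. The claim follows in both cases.

(ii) Let $e<0$. Then $R(x,y)>R(x-1,y)\geq G(x,y)$, so $\sigma_O=0$. If $y\geq2$, then
\[
x+G(x,y-1)=\min_{0\leq k\leq x}\big(R(k,y)+x-k\big)>G(x,y).
\]
If $y=1$, then $\sigma_I\geq x-R(x-1,1)=-2e>0$. Thus $\sigma_I>0$ in both cases, as required.
\end{proof}

\subsection{A superposition of two-class problems}
Given $s\geq2$, put $L:=s+3$ and $n:=2L\geq10$. We distribute the $n$ jobs of $\N$ over the \emph{levels} $0,\dots,L$. Level $0$ contains one job $u$, level $L$ contains one job $\alpha$, and every other level contains two jobs. The jobs of level $1$ are called $v,v'$, and those of level $L-1$ are called $\beta,\beta'$.

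For $h=1,\dots,L$, \emph{layer} $h$ is the two-class problem in which the jobs of level less than $h$ are outer and the others are inner. Initially it has $2h-1$ outer jobs and $y_h:=n-2h+1$ inner jobs. Its parameter is
\begin{equation}\label{Bh}
B_1:=2y_1,\qquad B_h:=3\cdot2^{h-1}y_h\quad(2\leq h\leq L-1),\qquad B_L:=2^{L+1}.
\end{equation}
To a job $j$ of level $\ell$ we attach the integers
\[
a_j:=\frac12\sum_{h=1}^{\ell}B_h,\qquad b_j:=L-\ell.
\]
Since $B_h\leq3\cdot2^{h-1}n$, we have $0\leq a_j,b_j\leq2^n$. For a starting set $S$ of $N$ jobs, define
\begin{equation}\label{Y}
Y:=2a_{f_N}+b_{f_N}+\sum_{l=1}^Nl\,b_{f_l}.
\end{equation}
The number $b_j$ counts the layers in which $j$ is outer, and $2a_j$ is the sum of $B_h$ over the layers in which $j$ is inner. If layer $h$ has $x_h$ outer jobs in $S$, their positions in the order of removal add up to $x_h(x_h+1)/2$ plus the first term of \eqref{YB}. Consequently,
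\begin{equation}\label{layers}
Y=L+\sum_{h=1}^L\frac{x_h(x_h+1)}2+\sum_{h=1}^LY_h,
\end{equation}
where $Y_h$ is the cost \eqref{YB} of layer $h$.

By \emph{round} $\ell$ we mean the step at which $n-\ell+1$ jobs remain. A rule is \emph{regular} if, started from $\N$, it selects
\begin{enumerate}
\item[(R1)] in round $1$, two of the jobs $u,v,v'$;
\item[(R2)] in round $\ell$, for $2\leq\ell\leq L-2$, the two jobs of level $\ell$;
\item[(R3)] in round $L-1$, two of the jobs $\alpha,\beta,\beta'$;
\item[(R4)] in each later round, two remaining jobs of highest levels.
\end{enumerate}
We call the states reached in round $L-1$ the \emph{middle states}.

\begin{proposition}\label{prop_regular}
A rule minimises $\E_0[Y]$ from $\N$ if and only if it is regular. Moreover, from any given middle state all regular rules have the same value of $\E_0[Y]$.
\end{proposition}
\begin{proof}
We show, by induction on the round, that the pairs which conform in all layers are exactly those allowed by (R1)--(R4). Both assertions then follow from Lemma \ref{lem_two} and \eqref{layers}.

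Write $e_h$ for the function $e$ of layer $h$. For $2\leq h\leq L-1$, \eqref{Bh} gives
\begin{equation}\label{signs}
e_h(x,y_h)<0\ \text{ if }x\geq h+1,\qquad e_h(x,y)>0\ \text{ if }x\leq h\text{ and }y\leq y_h.
\end{equation}
Layer $1$ has $e_1=0$ in round $1$. In all later rounds it has either $x=0$ or $e_1>0$.

Consider a round $\ell\leq L-1$, and suppose that (R1) and (R2) have been followed so far. If $\ell\geq2$, the jobs removed are one from levels $\{0,1\}$ and one from each of the levels $2,\dots,\ell-1$.
\begin{itemize}
\item A layer $h$ with $2\leq h\leq\ell$ has $x=h$ and $y\geq2$. By \eqref{signs}, it requires both jobs to be inner.
\item A layer $h$ with $\ell<h\leq L-1$ has $x=2h-\ell\geq h+1$ and $y=y_h$. It requires both jobs to be outer.
\item Layer $L$ has $x=2L-\ell$ and $y=1$, so $e_L=2^{\ell+1-L}-1$. It requires both jobs to be outer if $\ell\leq L-2$, and imposes nothing if $\ell=L-1$.
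\end{itemize}
These requirements amount to (R1)--(R3).

After round $L-1$, layer $L$ has $y=0$ or $x\leq L$. Since the counts only decrease, from then on every layer has $xy=0$ or $e_h>0$. In either case a pair conforms if and only if it contains $\min(y,2)$ inner jobs. This holds in all layers exactly when the pair consists of two jobs of highest levels, which is (R4).
\end{proof}

\section{Expressions for the expected cost}\label{sec_cost}
We return to the scheduling problem. For the jobs introduced above, set
\begin{equation}\label{param}
\eps:=2^{-8n},\qquad p_j:=1+\eps a_j,\qquad w_j:=p_j+\eps b_j+r_j.
\end{equation}
The small corrections $r_j$ will be selected in Section \ref{sec_select}. We always take $r_j=0$ for $j\in\{v,v',\beta,\beta'\}$. The means increase strictly with the level, and jobs of the same level have equal means.

\subsection{A first-order expansion}
Here $f_1,\dots,f_N$ denotes the order of completion.

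\begin{lemma}\label{lem_exp}
For every rule $\pi$ and every set $S$ of $N\geq1$ jobs,
\begin{equation}\label{identity}
2J_\pi(S)=\E\Big[p_{f_N}w_{f_N}+\sum_{k\leq l}p_{f_k}w_{f_l}\Big].
\end{equation}
Furthermore, there is a number $c(S)$, not depending on $\pi$, such that
\begin{equation}\label{expansion}
\big|2J_\pi(S)-c(S)-\eps\,\E_0[Y]\big|\leq8^n\eps^2+2n^2\bar r,\qquad \bar r:=\max_{j\in S}|r_j|.
\end{equation}
\end{lemma}
\begin{proof}
If $i$ and $j$ are served, the time to the next completion has mean $1/(\lambda_i+\lambda_j)$. The finishing job $f$ satisfies
\begin{equation}\label{work}
\E[p_f]=\frac{\lambda_ip_i+\lambda_jp_j}{\lambda_i+\lambda_j}=\frac2{\lambda_i+\lambda_j}.
\end{equation}
Hence, for $k<N$, the period ending with the $k$th completion has expected cost $\frac12\E[p_{f_k}\sum_{l\geq k}w_{f_l}]$. The last period has expected cost $\E[p_{f_N}w_{f_N}]$. Summing gives \eqref{identity}.

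The quantity $c(S):=1+\sum_{k\leq l}p_{f_k}p_{f_l}$ does not depend on the order. By \eqref{param}, the random variable in \eqref{identity} equals
\[
c(S)+\eps Y+\eps^2\Big(a_{f_N}^2+a_{f_N}b_{f_N}+\sum_{k\leq l}a_{f_k}b_{f_l}\Big)+p_{f_N}r_{f_N}+\sum_{k\leq l}p_{f_k}r_{f_l}.
\]
The terms after $\eps Y$ are at most $n^24^n\eps^2+2n^2\bar r$ in absolute value.

In each round, the probability that a given served job finishes first differs from $1/2$ by at most $2^n\eps/4$. The true and the fair orders can thus be coupled so that they differ with probability at most $n2^n\eps/4$. As $0\leq Y\leq n^22^n$, we obtain $|\E[Y]-\E_0[Y]|\leq n^34^n\eps/4$. Finally, $n^2+n^3/4\leq2^n$ for $n\geq10$.
\end{proof}

\subsection{The decision in a middle state}
A middle state consists of $\alpha,\beta,\beta'$ and $s+2$ further jobs, which we list by decreasing level as $j_1,\dots,j_{s+2}$. For $k\leq s$, the job $j_k$ is the survivor of level $L-1-k$. Up to interchanging the identical jobs $v$ and $v'$, we have $j_{s+1}=v$. The last job $j_{s+2}$ is $u$ if $u$ survived round $1$, and $v'$ otherwise. In particular, the means $t_k:=p_{j_k}$, $k\leq s+1$, are the same in all middle states, and
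\[
p_\alpha>p_\beta>t_1>\dots>t_{s+1}.
\]
By (R3) and (R4), a regular rule now starts the jobs, without further preemption, in one of the two orders
\[
\text{I}:\ \beta,\beta',\alpha,j_1,\dots,j_{s+2},\qquad\qquad\text{II}:\ \alpha,\beta,\beta',j_1,\dots,j_{s+2},
\]
again up to interchanging identical jobs. Let $D$ be the cost of order I minus the cost of order II.

\begin{lemma}\label{lem_middle}
There are numbers $0<\kappa_k\leq2^n\eps$, $k=1,\dots,s+2$, computable in polynomial time from the means, such that in every middle state
\begin{equation}\label{D}
D=\frac{p_\beta}2\,w_\alpha-\frac{p_\alpha p_\beta}{p_\alpha+p_\beta}\,w_\beta-\sum_{k=1}^{s+2}\kappa_kw_{j_k}.
\end{equation}
\end{lemma}
\begin{proof}
Without preemption it suffices to compare expected starting times. Those of $\alpha$ and $\beta'$ give the first two terms.

Let $q:=p_\alpha/(p_\alpha+p_\beta)$. When $j_1$ starts, exactly one of $\alpha,\beta,\beta'$ is unfinished. It is $\alpha$ with probability $\varrho=q$ under order I, and with probability $\varrho=q^2$ under order II. Suppose that this job has mean $p$, and let $\mu_k(p)$ be the expected value of the mean of the job that is still running when $j_k$ starts. Then
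\[
\mu_k=T_{t_1}\cdots T_{t_{k-1}}{\rm id},\qquad (T_t\phi)(p):=\phi(t)+\frac p{p+t}\big(\phi(p)-\phi(t)\big).
\]
By \eqref{work}, the expected time from the middle state to the start of $j_k$ is
\begin{equation}\label{start}
\tfrac12\Big(p_\alpha+2p_\beta+t_1+\dots+t_{k-1}-\varrho\,\mu_k(p_\alpha)-(1-\varrho)\mu_k(p_\beta)\Big).
\end{equation}
Therefore \eqref{D} holds with $\kappa_k:=\frac12q(1-q)\big(\mu_k(p_\alpha)-\mu_k(p_\beta)\big)$.

If $\phi$ is strictly increasing on $[t,\infty)$, then so is $T_t\phi$. Since the $t_k$ decrease, induction shows that $\mu_k$ is strictly increasing on $[t_1,\infty)$. Hence $\kappa_k>0$. The upper bound holds because all means lie in $[1,1+2^n\eps]$.

The recursion for $\mu_k$ needs function values only at the means of the jobs. Any two jobs compete at most once, so these values have a common denominator of polynomial length. They can thus be computed in polynomial time.
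\end{proof}

\section{Selection of the weights}\label{sec_select}
Fix a knapsack instance $z_1,\dots,z_s,K$, and a rational number $\theta$ with $|\theta|\leq K+1$. Put
\begin{equation}\label{eta}
\eta:=\frac{\eps^2\min_k\kappa_k}{1+K+z_1+\dots+z_s}.
\end{equation}
For $k=1,\dots,s$, level $L-1-k$ will contain a \emph{light} job with $r_j=0$ and a \emph{heavy} job with $r_j=\eta z_k/\kappa_k\leq\eps^2$. Let $\xi_k=1$ if the heavy job survives its round, and $\xi_k=0$ otherwise. The two jobs have equal means. Hence, under any regular rule, the $\xi_k$ are independent fair bits that are also independent of the outcome of round $1$.

Let $D_0$ be the value of $D$ in the middle state which contains $u$ and has $\xi=0$. With $Z$ as in \eqref{EK}, Lemma \ref{lem_middle} gives
\begin{equation}\label{Dxi}
D=\begin{cases}D_0-\eta Z,&\text{if $u$ survived round $1$},\\ D_0-\eta Z-\kappa_{s+2}(w_v-w_u),&\text{otherwise}.\end{cases}
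\end{equation}

It remains to select $r_u$ and $r_\alpha$. Consider the two regular rules that use order I in every middle state and begin with $\{v,v'\}$ and $\{u,v\}$, respectively. Denote their costs from $\N$ by $R_1$ and $R_0$. Let
\[
\omega:=\frac{p_v}{p_u+p_v}\geq\frac12
\]
be the probability that $u$ finishes first when it is served together with $v$.

\begin{proposition}\label{prop_tune}
One can compute in polynomial time rationals $r_u,r_\alpha$, of absolute value at most $8^{-n}\eps$, for which
\begin{equation}\label{tune}
D_0=\eta K,\qquad R_1-R_0=\omega\eta\theta.
\end{equation}
The corresponding value of $R_1$ can also be computed in polynomial time.
\end{proposition}
\begin{proof}
Under a fixed rule the expected completion times depend only on the means. So $D_0$, $R_0$ and $R_1$ are affine functions of $(r_\alpha,r_u)$. Their coefficients can be computed in polynomial time. Indeed, the expected length of each of the rounds $1,\dots,L-2$ is explicit, as is the probability that a given job finishes in that round, and the remaining starting times are given by \eqref{start} and the first lines of the proof of Lemma \ref{lem_middle}.

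By \eqref{D},
\[
\frac{\partial D_0}{\partial r_\alpha}=\frac{p_\beta}2\geq\frac12,\qquad\Big|\frac{\partial D_0}{\partial r_u}\Big|=\kappa_{s+2}\leq\frac14.
\]
The expected lengths of round $1$ under the two rules differ by
\[
\tau:=\frac{p_v}2-\frac{p_up_v}{p_u+p_v}\in[0,2^n\eps].
\]
The expected time from the end of round $1$ to the completion of $\alpha$ does not depend on the outcome of that round. Let $T\geq p_u=1$ be the expected time from the end of round $1$ to the completion of $u$, given that $u$ survives. Then
\[
\frac{\partial(R_1-R_0)}{\partial r_\alpha}=\tau\leq\frac14,\qquad\frac{\partial(R_1-R_0)}{\partial r_u}=\tau+\omega T\geq\frac12.
\]
Thus \eqref{tune} is a linear system with diagonal entries at least $1/2$ and off-diagonal entries at most $1/4$ in absolute value. It has a unique solution, whose maximum norm is at most four times the largest residual at $r_\alpha=r_u=0$.

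At that point, Proposition \ref{prop_regular} and \eqref{expansion} give
\[
|D_0|\leq8^n\eps^2,\qquad|R_1-R_0|\leq(8^n+2n^2)\eps^2.
\]
The right-hand sides of \eqref{tune} are at most $\eps^2$ in absolute value, by \eqref{eta}. Hence
\[
\max(|r_u|,|r_\alpha|)\leq4(8^n+2n^2+1)\eps^2\leq16^n\eps^2\leq8^{-n}\eps.\qedhere
\]
\end{proof}

This completes the construction of the instance. It has polynomial size, all corrections satisfy $|r_j|\leq8^{-n}\eps$, and all means and weights are within $2^{-6n}$ of $1$.

\section{Verification of optimality}\label{sec_verif}
We first show that the decisions prescribed by the auxiliary problem are exactly optimal for our instance.

\begin{lemma}\label{lem_reg}
Every rule that is optimal from $\N$ is regular.
\end{lemma}
\begin{proof}
The variable $Y$ is integer valued, so $\E_0[Y]$ is a multiple of $2^{-n}$ under every rule. Let $\pi$ be a rule that is not regular, and let $\pi'$ be regular. By Proposition \ref{prop_regular}, $\E_0[Y]$ is larger under $\pi$ than under $\pi'$ by at least $2^{-n}$. Then \eqref{expansion} yields
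\[
2J_\pi(\N)-2J_{\pi'}(\N)\geq\eps\big(2^{-n}-2\cdot2^{-5n}-4n^28^{-n}\big)>0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop_value}
For the instance of Section \ref{sec_select} the following hold.
\begin{enumerate}
\item[(i)] If $E_K>\theta$, then $\{v,v'\}$ is the only optimal action at $\N$, and $V(\N)=R_1-\eta E_K$.
\item[(ii)] If $E_K<\theta$, then every optimal action at $\N$ contains $u$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem_reg}, we need only optimise the first action and the order used in each middle state. In a middle state, the better of the two orders saves $D^+$ compared with order I.

If $u$ survived round $1$, then \eqref{Dxi} and \eqref{tune} give $D^+=\eta(K-Z)^+$. Otherwise, note that $w_v-w_u=(n-2)\eps-r_u\geq\eps$. Together with \eqref{eta} this gives $D\leq\eta K-\kappa_{s+2}\eps<0$, so nothing is saved.

The job $u$ survives with probability $1$ after the first action $\{v,v'\}$, and with probability $1-\omega$ after $\{u,v\}$ or $\{u,v'\}$. The least costs of regular rules with these first actions are therefore
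\[
R_1-\eta E_K\qquad\text{and}\qquad R_0-(1-\omega)\eta E_K,
\]
respectively. By \eqref{tune}, the first minus the second equals $\omega\eta(\theta-E_K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main} for $m=2$]
By Section \ref{sec_prel} it suffices to compute $E_K$.

For (a), take $\theta=-1$. Then $E_K=(R_1-V(\N))/\eta$ by Proposition \ref{prop_value}, and $R_1$ and $\eta$ are known.

For (b), take $\theta=2^{-s}(i+\frac12)$ with an integer $0\leq i\leq2^sK$. Then $E_K\neq\theta$, and any optimal action at $\N$ reveals whether $2^sE_K>i$. A binary search over $i$ determines $E_K$ with $O(s+\log(K+1))$ such queries.
\end{proof}

\section{The problem with more than two machines}\label{sec_more}
We reduce the two-machine problem to the $m$-machine problem by adding jobs that keep the extra machines occupied.

\begin{proof}[Proof of Theorem \ref{thm_main} for $m\geq3$]
Take a two-machine instance with integer rates and weights. Let $V$, $\gamma_j$ and $\D$ refer to it, and put $W:=w(\N)$ and $\Lambda:=\max_j\lambda_j$. Add $m-2$ \emph{long} jobs with mean $P$ and weight $w_*$, where
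\[
\delta:=\frac1{4nW\Lambda\D},\qquad P:=\frac{nm}\delta,\qquad w_*:=W+2.
\]
Let $V^+(S,k)$ be the optimal cost on $m$ machines when the jobs of $S\subseteq\N$ and $k$ long jobs remain. We claim that
\begin{equation}\label{sandwich}
\phi(S,k):=kw_*P+(1-\delta)V(S)\mathbf 1_{\{k=m-2\}}\leq V^+(S,k)\leq kw_*P+V(S).
\end{equation}

The upper bound is obtained by giving each long job its own machine. For the lower bound, by induction in \eqref{DP}, it suffices to show that under every action the expected rate of decrease of $\phi$ is at most $w(S)+kw_*$. This is clear if $k<m-2$. Let $k=m-2$, and suppose that $i$ long jobs and a set $A\subseteq S$ are served. Then $|A|\leq2+k-i$, so Proposition \ref{prop_dp}(ii) gives $\sum_{j\in A}\gamma_j(S)\leq(1+k-i)w(S)$. Moreover, $mV(S)/P\leq\delta w(S)$ by Proposition \ref{prop_dp}(iii). The rate of decrease is thus at most
\[
iw_*+\delta w(S)+(1-\delta)(1+k-i)w(S)\leq w(S)+kw_*,
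\]
which proves \eqref{sandwich}.

By \eqref{sandwich}, $V^+(\N,m-2)-(m-2)w_*P$ is within $1/(4\D)$ of $V(\N)$. Since $\D V(\N)$ is an integer, it determines $V(\N)$. This proves (a).

For (b), consider the initial state of the enlarged instance. By \eqref{sandwich}, the index of each $j\in\N$ is within $1/(4\D)$ of $\gamma_j(\N)\leq W$. The index of a long job is at least $w_*-\delta V(\N)/P>W+1$. An optimal action therefore consists of all long jobs and two jobs of $\N$ with largest new indices. Distinct values of $\gamma_j(\N)$ differ by at least $1/\D$, so these two jobs also have largest original indices. They form an optimal action in the two-machine instance.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop_dp}}\label{app_dp}
The recursion \eqref{DP} states that
\[
\sum_{j\in A}\gamma_j(S)\leq w(S)\qquad\text{for all }A\subseteq S\text{ with }|A|\leq m,
\]
with equality, for $S\neq\emptyset$, exactly at the optimal actions. Hence $V(S_t)+\int_0^tw(S_{t'})\,{\rm d}t'$ is a submartingale under every policy, and a martingale if optimal actions are used. Under a policy of finite cost, $S_t$ is eventually empty. Letting $t\to\infty$ proves (i).

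A policy for $S$ yields a randomised policy for $S\setminus\{j\}$, obtained by simulating the job $j$. Thus $V(S)\geq V(S\setminus\{j\})+w_jp_j$, and all indices are positive. This gives (ii).

For (iii), let $\D_S$ be the product of $\lambda(A)$ over $A\subseteq S$ with $1\leq|A|\leq m$. If $j\in A$, then $\lambda(A)\D_{S\setminus\{j\}}$ divides $\D_S$. By induction in \eqref{DP}, $\D_SV(S)$ is an integer. Finally, serving the jobs one at a time gives $V(S)\leq w(S)\sum_{j\in S}p_j\leq nw(S)$.

\section{Proof of Corollary \ref{cor_queue}}\label{app_queue}
Take an $m$-machine instance with integer rates and weights, and let $\D$ be as in Proposition \ref{prop_dp}(iii). Put $W:=w(\N)$, $\Lambda:=\max_j\lambda_j$ and $H:=W(n+1)(n+4)$. Make each job a class with arrival rate
\[
\nu:=\frac1{32n^2H\Lambda\D}.
\]
Denote the state of the queue by $x\in\{0,1,\dots\}^{\N}$, the total number of jobs by $|x|$, and the cost rate by $w(x):=\sum_jw_jx_j$.

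Under any non-idling policy, $|x|$ increases at rate $n\nu\leq1/2$ and, when positive, decreases at rate at least $1$. The chain is therefore irreducible and positive recurrent, and the stationary law of $|x|$ is dominated by a geometric law with ratio $n\nu$. In particular, the average cost satisfies $g\leq2n\nu W\leq W$. This uniform tail bound also makes $g$ continuous on the compact set of stationary policies, so an optimal policy exists.

Fix an optimal policy, with generator $\mathcal L$. Let $h(x)$ be the expected integral of $w(\cdot)-g$ from $x$ until the system is empty. Then $w-g+\mathcal Lh=0$. Since $\mathcal L(|x|^2+3|x|)\leq-|x|$ for $x\neq0$, we have
\[
|h(x)|\leq W(|x|^2+3|x|).
\]
In every state, the action of the policy minimises $\mathcal Lh$. Otherwise we could change the action in one state, and integrate $w-g+\mathcal Lh$ for the new policy against its stationary law, to obtain an average cost smaller than $g$.

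Identify a non-empty set $S\subseteq\N$ with its indicator vector. The preceding paragraph gives
\[
h(S)=\min_{A\subseteq S,\ |A|=\min(m,|S|)}\frac{w(S)+\Delta(S)+\sum_{j\in A}\lambda_jh(S\setminus\{j\})}{\lambda(A)}.
\]
Here $\Delta(S)$ collects $-g$ and the arrival terms, so $|\Delta(S)|\leq4n\nu H$. Comparing with \eqref{DP}, we obtain by induction that $|h(S)-V(S)|\leq4n^2\nu H$. Hence
\[
\big|\lambda_j\big(h(\N)-h(\N\setminus\{j\})\big)-\gamma_j(\N)\big|\leq\frac1{4\D},\qquad j\in\N.
\]
Distinct indices differ by at least $1/\D$. The action of the optimal policy in the state $\N$ is therefore an optimal action for the problem without arrivals, and the result follows from Theorem \ref{thm_main}(b).

\end{document}
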